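\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dist}{dist}

\title{Envy-Free Division of Land: A Short Proof and a Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segal-Halevi, Nitzan, Hassidim and Aumann studied envy-free division of land among agents who can use only squares, fat rectangles or fat objects. We give a short, self-contained proof of all parts of their two main theorems. The geometry is reduced to one explicit formula for fat objects, one induction for squares, and a four-step procedure for two agents who want fat rectangles. The induction also gives a stronger result. A square can be divided without envy among $n\geq2$ agents so that each receives a square worth at least $1/(6n-8)$ of the total. The earlier guarantee was of order $1/n^2$, and it was left open whether order $1/n$ is possible.
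\end{abstract}

\noindent Keywords: Fairness; Land Division; Cake Cutting; Envy Free; Squares; Fat objects

\section{Introduction}

A division is \emph{envy-free} if nobody would rather have another person's share. An interval can always be divided in this way into sub-intervals \cite{Stromquist,Woodall,Su}. Applied to land, this result yields parallel strips, which may be too narrow to use. Segal-Halevi, Nitzan, Hassidim and Aumann \cite{Land} therefore required each plot to have a usable shape, and allowed some land to stay unallocated. Since giving out nothing creates no envy, the real question is quantitative:
\begin{quote}
\emph{How much value can be promised to each of $n$ agents, if the plots must be well shaped and nobody may envy?}
\end{quote}
The natural target of $1/n$ is not always within reach.

\begin{example}
Two agents value the unit square by area, and each wants a square plot. The side-lengths of two disjoint squares inside it add up to at most $1$, so one agent gets at most $1/4$.
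\end{example}

\subsection{Fatness.}
Following \cite{Land}, a set $Z\subseteq\mathbb R^d$ is \emph{$R$-fat} if $B^-\subseteq Z\subseteq B^+$ for two parallel cubes, with the side of $B^+$ at most $R$ times the side of $B^-$. A rectangle is $R$-fat when its longer side is at most $R$ times its shorter side.

\subsection{Results.}
Call an allocation \emph{$p$-proportional} if every agent gets a usable plot worth at least a fraction $p$ of her value for the whole land. We prove the two main theorems of \cite{Land}, the second in a stronger form.

\begin{theorem}\label{thm:two}
For two agents, there is an algorithm that finds an envy-free and $p$-proportional allocation in each of these settings:

(a) square land, square plots, $p=1/4$;

(b) $R$-fat rectangular land, $R$-fat rectangular plots, $R\geq2$, $p=1/3$;

(c) $R$-fat land, $2R$-fat plots, $R\geq1$, $p=1/2$.
\end{theorem}

\begin{theorem}\label{thm:many}
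For $n\geq2$ agents, an envy-free and $p$-proportional allocation exists in each of these settings:

(a) square land, square plots, $p=1/(6n-8)$;

(b) $R$-fat rectangular land, $R$-fat rectangular plots, $R\geq1$, $p=1/(6n-8)$;

(c) $d$-dimensional $R$-fat land, $\lceil n^{1/d}\rceil R$-fat plots, $R\geq1$, $p=1/n$.
\end{theorem}

(A single agent just takes the whole land.) For parts (a) and (b) of Theorem~\ref{thm:many}, the guarantee stated in \cite{Land} is $p\geq 4^{-\lceil\log_2n\rceil}>1/(4n^2)$. Ours implies it for every $n\geq 2$: we have $6n-8\leq n^2$ for $n\geq4$, and for $n=2,3$ the comparisons are $4\leq4$ and $10\leq16$. It also answers the question, raised in \cite{Land}, of whether envy-freeness is compatible with a guarantee of order $1/n$ for squares. We know of no earlier answer.

\subsection{Challenges and solutions.}
Our starting point is that of \cite{Land}: let the plots move continuously with a point of a simplex, and apply the one-dimensional envy-freeness theorem. The work lies in building the moving plots. In \cite{Land} this is done with knife functions, two different regularity notions for them, three layers of two-agent algorithms, and a scheme that splits one knife by another. We use two direct constructions instead.

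For fat objects, each plot starts as a small cube in a private cell. Only after it has filled the cell may it take a slab of the remaining land. Fatness is then immediate, and no recursion is needed.

For squares, we cover the land by two diagonal and two anti-diagonal squares, as in \cite{Land}, and recurse inside the four. The obstacle is that the two squares of one pair usually overlap, so plots cut from them may collide.\footnote{This happens in the recursion printed in the arXiv version of \cite{Land}. In its displayed three-part tuple, at $t=(0.3,0.6,0.1)$, the square $[0.6,0.7]\times[0.3,0.4]$ listed in $K_3'$ lies inside the square $[0.3,0.9]\times[0,0.6]$ listed in $K_2'$. We do not rely on that construction.} Our new ingredient is a formula for the side-length, \eqref{eq:s} below, which lets a pair overlap only when both of its squares are reserved for the same agent. The same formula makes the recursion terminate and keeps the cover linear in $n$.

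\subsection{Other related work.}
Without the no-envy requirement, the same authors \cite{Square} obtained the guarantee $1/(4n-4)$ for squares and showed that nothing above $1/(2n)$ can be guaranteed. Our count $6n-8$ is modelled on their simpler ``four quarters'' procedure, which, as we recall it, reaches that constant but allows envy. The two-agent case of envy-free division first appeared in \cite{AAAI}. Elkind, Segal-Halevi and Suksompong \cite{Distance} study similar shapes under maximin-share fairness. None of these results is used below.

\subsection{Paper layout.}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:geo} gives the two constructions. Sections~\ref{sec:two} and~\ref{sec:many} prove Theorems~\ref{thm:two} and~\ref{thm:many}. For completeness, the appendix derives the classical one-dimensional theorem from Brouwer's fixed-point theorem.

\section{Model}\label{sec:model}

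\subsection{Land and Pieces.}
The land is a Borel set $C\subseteq\mathbb R^d$, and a \emph{piece} is a Borel subset of it. A family $S$ specifies the \emph{usable} pieces. A piece is \emph{null} if it has volume zero. Two pieces count as \emph{disjoint} if their intersection is null; in our allocations, plots can meet only along faces of boxes.

\subsection{Agents and Utilities.}
Agent $i$ has a finite measure $V_i$ on $C$, given by a density. Her utility for a piece $Z$ is
\[
V_i^S(Z)=\sup\{V_i(Y): Y\in S,\ Y\subseteq Z\}.
\]
We normalize $V_i(C)=1$. An agent with $V_i(C)=0$ accepts every allocation, so her measure may be replaced by any other.

\subsection{Allocations and Fairness.}
An \emph{allocation} consists of pairwise disjoint pieces $X_1,\dots,X_n$. It is \emph{envy-free} if $V_i^S(X_i)\geq V_i^S(X_j)$ for all $i,j$, and \emph{$p$-proportional} if $V_i^S(X_i)\geq p$ for all $i$. We hand out only usable pieces, on which $V_i^S=V_i$. So it suffices to check both conditions for $V_i$.

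\section{Geometric Preliminaries}\label{sec:geo}

\subsection{Menus.}
Let $\Delta=\{t\in\mathbb R_{\geq0}^n: t_1+\dots+t_n=1\}$. A \emph{moving piece} is a piece $Y(t)$, defined for $t\in\Delta$, such that the volume of the symmetric difference of $Y(t')$ and $Y(t)$ tends to $0$ as $t'\to t$. Its value $V_i(Y(t))$ is then continuous in $t$. A box in $C$ with continuously varying corners is a moving piece. So is any finite union, intersection or difference of moving pieces.

The next definition is a streamlined version of the smooth knife-tuples of \cite{Land}.

\begin{definition}
A \emph{menu} consists of finite nonempty lists $F_1,\dots,F_n$ of moving pieces. Each piece is always usable or null, and all pieces of $F_k(t)$ are null when $t_k=0$. The menu is \emph{$M$-good at $t$} if

(i) pieces from different lists are disjoint at $t$, and

(ii) some $M$ or fewer of its pieces cover $C$ at $t$.

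\noindent It is \emph{$M$-good} if this holds at every $t\in\Delta$.
\end{definition}

Agent $i$ evaluates list $k$ by its best item:
\[
u_{ik}(t)=\max_{Y\in F_k(t)}V_i(Y).
\]
For an $M$-good menu,
\begin{equation}\label{eq:u}
u_{ik}\text{ is continuous},\qquad u_{ik}(t)=0\text{ if }t_k=0,\qquad \max_k u_{ik}(t)\geq 1/M .
\end{equation}
The last inequality holds because the values of the covering pieces add up to at least $1$.

\begin{lemma}[Selection]\label{lem:select}
Take an $M$-good menu, a point $t$, and a permutation $\pi$ with $u_{i\pi(i)}(t)=\max_k u_{ik}(t)$ for all $i$. Giving each agent $i$ her best piece in $F_{\pi(i)}(t)$ yields an envy-free and $(1/M)$-proportional allocation.
\end{lemma}
\begin{proof}
The pieces come from different lists, so they are disjoint. Each agent holds a piece that is best for her in the entire menu, so she envies nobody. By \eqref{eq:u} this piece is worth at least $1/M$ to her. In particular it is not null, so it is usable.
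\end{proof}

\subsection{A menu of fat objects.}

\begin{lemma}\label{lem:fat}
If $C\subseteq\mathbb R^d$ is $R$-fat and $m=\lceil n^{1/d}\rceil$, then $C$ has an $n$-good menu of $mR$-fat pieces.
\end{lemma}
\begin{proof}
Let $B^-\subseteq C\subseteq B^+$ be cubes witnessing fatness. Cut $B^-$ into $m^d\geq n$ equal cubes, and choose $n$ of them, $B_1,\dots,B_n$. Given $t\in\Delta$, let $D_k$ be $B_k$ scaled about its centre by the factor $\min(1,2nt_k)$, and put
\[
w_k=\max\Big(0,\ t_k-\frac1{2n}\Big).
\]
Since $\sum_k w_k\geq1/2$, we can slice $B^+$, in a fixed direction, into consecutive slabs $W_1,\dots,W_n$ with thicknesses proportional to $w_1,\dots,w_n$. Take $W_k=\emptyset$ when $w_k=0$. List $k$ has the single piece
\[
Y_k=D_k\cup\big((C\cap W_k)\setminus(D_1\cup\dots\cup D_n)\big).
\]
These are moving pieces, and they partition $C$. If $w_k=0$, then $Y_k=D_k$ is a cube, which shrinks to a point when $t_k=0$. If $w_k>0$, then $D_k=B_k$, so $B_k\subseteq Y_k\subseteq B^+$ and $Y_k$ is $mR$-fat.
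\end{proof}

\subsection{A menu of squares.}
Let $Q=[0,1]^2$. For $s\in[0,1]$, consider the four corner squares (Figure~\ref{fig})
\begin{equation}\label{eq:A}
A_1=[0,s]^2,\quad A_2=[1-s,1]^2,\quad A_3=[0,1-s]\times[s,1],\quad A_4=[s,1]\times[0,1-s].
\end{equation}
They cover $Q$. They are pairwise disjoint, except that $A_1,A_2$ overlap when $s>1/2$ and $A_3,A_4$ overlap when $s<1/2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}[scale=2.8]
\fill[black!15] (0,0) rectangle (.35,.35);
\fill[black!15] (.65,.65) rectangle (1,1);
\draw (0,0) rectangle (1,1);
\draw (0,.35) rectangle (.65,1);
\draw[dashed] (.35,0) rectangle (1,.65);
\node at (.17,.17) {$A_1$}; \node at (.83,.83) {$A_2$};
\node at (.17,.83) {$A_3$}; \node at (.83,.17) {$A_4$};
\end{scope}
\begin{scope}[shift={(4,1.4)}]
\draw (0,0)--(7,0);
\draw[line width=2pt] (1,0)--(3,0) (4,0)--(6,0);
\foreach \x in {0,...,7} \draw (\x,.12)--(\x,-.12) node[below] {$\x$};
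\node at (1.5,.35) {$J_1$}; \node at (2.5,.35) {$J_2$};
\node at (4.5,.35) {$J_3$}; \node at (5.5,.35) {$J_4$};
\end{scope}
\end{tikzpicture}
\caption{The four squares for $s<1/2$, and the control interval. The cuts inside $J_q$ determine how $A_q$ is subdivided. The three gaps give $s$ room to change continuously.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:squares}
For every $n\geq2$, the square $Q$ has a $(6n-8)$-good menu of squares.
\end{lemma}
\begin{proof}
Represent $t\in\Delta$ by the partition of $[0,7]$ into consecutive intervals $I_1,\dots,I_n$ of lengths $7t_1,\dots,7t_n$. Let $E$ be the set of their endpoints. Call the points of $E\setminus\{0,7\}$ \emph{cuts}, and let $c(t)$ be their number. Thus $c(t)+1$ is the number of positive coordinates of $t$. Put $f(0)=1$ and $f(c)=6c-2$ for $c\geq1$. We prove the following by induction on $h\geq 0$.
\begin{quote}
\emph{There is a menu of axis-parallel squares, with continuously varying corners, that is $f(c(t))$-good at every $t$ with $c(t)\leq h$.}
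\end{quote}
The case $h=n-1$ is the lemma, since $f(c(t))\leq f(n-1)=6n-8$.

For $h=0$, let $F_k(t)$ consist of the square $[0,t_k]^2$. If $c(t)=0$, then one of these squares is $Q$ and the others are null.

\medskip\noindent\emph{The construction.}
Let $F$ be a menu for $h$. Put $J_1=[1,2]$, $J_2=[2,3]$, $J_3=[4,5]$, $J_4=[5,6]$. For $q=1,\dots,4$, define $t^q\in\Delta$ by letting $t^q_k$ be the length of $I_k\cap J_q$. Define
\begin{equation}\label{eq:s}
s=\max\Big(a,\ \frac{1-b}{2}\Big),\qquad\text{where } a=\dist(E,[1,3]),\quad b=\dist(E,[4,6]).
\end{equation}
As $0,7\in E$, we have $a,b,s\in[0,1]$. Two properties can be read off \eqref{eq:s}.
\begin{itemize}
\item[(P1)] If $s>1/2$, then $a>0$, so $[1,3]$ contains no cut. If $s<1/2$, then $b>0$, so $[4,6]$ contains no cut.
\item[(P2)] If all cuts lie in $[4,6]$, or there are none, then $a=1$, so $s=1$. If there are cuts and all lie in $[1,3]$, then $a=0$ and $b=1$, so $s=0$.
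\end{itemize}
Form the squares \eqref{eq:A} with this $s$. For each $q$, scale and translate $Q$ onto $A_q$, and carry the menu $F(t^q)$ along. The new list $F'_k(t)$ consists of the images of the four lists $F_k(t^1),\dots,F_k(t^4)$.

Both $s$ and $t^q$ are continuous in $t$, and $t_k=0$ implies $t^q_k=0$. Hence $F'$ is again a menu of axis-parallel squares with continuously varying corners.

If $[1,3]$ contains no cut, it lies within a single interval $I_k$. Then $t^1$ and $t^2$ both equal the $k$-th vertex of $\Delta$, so all non-null squares placed in $A_1$ or $A_2$ belong to list $k$. The same reasoning applies to $[4,6]$ and $A_3,A_4$. With (P1), this gives:
\begin{equation}\label{eq:overlap}
\text{if two of the $A_q$ overlap, all non-null squares placed in those two belong to one list.}
\end{equation}

\noindent\emph{The verification.}
Fix $t$ with $c=c(t)\leq h+1$. The number $c_q=c(t^q)$ counts the cuts in the interior of $J_q$, so $c_1+c_2+c_3+c_4\leq c$.

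\emph{Case 1: $c_q=c$ for some $q$.} All cuts, if any, lie in $J_q$, so $s\in\{0,1\}$ by (P2). Two of the four squares therefore equal $Q$, and the other two are points. By \eqref{eq:overlap}, all non-null squares of $F'(t)$ belong to one list, which gives (i). If $A_j=Q$, then $c_j=0$ by (P1), so by induction $F(t^j)$ contains the square $Q$. Hence $F'$ is $1$-good at $t$.

\emph{Case 2: $c_q<c$ for all $q$.} Now $c\geq1$ and every $c_q\leq h$, so the induction hypothesis applies inside each $A_q$. Two squares from different lists are disjoint by induction if they were placed in the same $A_q$, and by \eqref{eq:overlap} otherwise. This gives (i).

For (ii), cover each $A_q$ by at most $f(c_q)$ squares. If exactly $r$ of the numbers $c_q$ are positive, the total is at most
\[
\sum_q f(c_q)=6\sum_q c_q+4-3r .
\]
If $r\geq2$, this is at most $6c-2$. If $r\leq1$, then $\sum_q c_q\leq c-1$, and it is at most $6(c-1)+4=6c-2$. So $F'$ is $f(c)$-good at $t$.
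\end{proof}

\section{Envy-Free Division for Two Agents}\label{sec:two}

\subsection{Dividing squares and fat lands.}
With two agents, an $M$-good menu is used by cut-and-choose. By \eqref{eq:u}, the continuous function $u_{11}-u_{12}$ is negative at $t=(0,1)$ and positive at $t=(1,0)$. Agent~1 picks a point $t$ where it vanishes. Agent~2 picks the list she prefers, and agent~1 gets the other. Lemma~\ref{lem:select} then gives an envy-free and $(1/M)$-proportional allocation.

\begin{proof}[Proof of Theorem~\ref{thm:two}(a,c)]
Run this procedure on the menus of Lemmas~\ref{lem:squares} and~\ref{lem:fat} with $n=2$. Here $6n-8=4$ and $\lceil 2^{1/d}\rceil=2$.
\end{proof}

\subsection{Dividing fat rectangles.}
We use the following \emph{shrinking step}. For $r\in[0,1/2]$, let $Z(r)$ be a rectangle and $G(r)$ a finite list of rectangles disjoint from it, all varying continuously, with $Z(0)$ null. Suppose that at $r=1/2$ both agents weakly prefer $Z(r)$ to every member of $G(r)$. Decrease $r$ until some agent first values a member of $G(r)$ as much as $Z(r)$; this happens by $r=0$. She takes that member, and the other agent takes $Z(r)$. By continuity, each agent gets a piece that is best for her among $Z(r)$ and the members of $G(r)$, so there is no envy.

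\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
Let $C$ have width $L$ and height $1$, where $1\leq L\leq R$. Compress it horizontally to $Q$. Every rectangle used below has width-to-height ratio in $[1/2,1]$. Its original ratio lies in $[L/2,L]\subseteq[1/R,R]$, so it is usable. The partitions in the first two steps are those of \cite{Land}.
\begin{enumerate}
\item Each agent names a favourite among the left and right halves of $Q$. If the names differ, each takes her choice, worth at least $1/2$. Otherwise, reflect so that both named the left half $H$. Let $H'$ be the right half.
\item Each agent names a favourite among $H'$ and the two square quarters that make up $H$. It is worth at least $1/3$ to her. If the names differ, each takes her choice.
\item If both named $H'$, shrink $Z(r)=[0,r]\times[0,2r]$ against $G(r)=\{H'\}$. This is allowed by step~1, as $Z(1/2)=H$. Agent $i$ receives at least $V_i(H')\geq1/3$.
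\item If both named the same quarter, reflect so that it is $[0,1/2]^2$. Shrink $Z(r)=[0,r]^2$ against
\[
G(r)=\big\{\,[r,1]\times[0,1],\ \ [0,1-r]\times[r,1]\,\big\}.
\]
This is allowed, because at $r=1/2$ these are the three pieces of step~2. The three rectangles cover $Q$ for every $r\leq 1/2$, so each agent receives at least $1/3$.
\end{enumerate}
In every case, each agent holds a best piece from a list that includes the other's piece, so the allocation is envy-free.
\end{proof}

\section{Envy-Free Division for Many Agents}\label{sec:many}

\subsection{The one-dimensional theorem.}
We use the classical theorem on dividing an interval, in the form where preferences may depend on the whole partition. A proof appears in the appendix.

\begin{theorem}[Stromquist \cite{Stromquist}, Woodall \cite{Woodall}; see also Su \cite{Su}]\label{thm:1d}
Let $p>0$, and let $u_{ik}:\Delta\to[0,\infty)$ be continuous for $1\leq i,k\leq n$. Suppose that $u_{ik}(t)=0$ whenever $t_k=0$, and that $\max_k u_{ik}(t)\geq p$ for all $i$ and $t$. Then there are $t\in\Delta$ and a permutation $\pi$ with $u_{i\pi(i)}(t)=\max_k u_{ik}(t)$ for all $i$.
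\end{theorem}

\subsection{Dividing squares, rectangles and fat objects.}
\begin{proof}[Proof of Theorem~\ref{thm:many}]
By \eqref{eq:u}, Theorem~\ref{thm:1d} applies to every $M$-good menu. Lemma~\ref{lem:select} then gives an envy-free and $(1/M)$-proportional allocation. Part (a) follows from Lemma~\ref{lem:squares}, and part (c) from Lemma~\ref{lem:fat}. For part (b), stretch the menu of Lemma~\ref{lem:squares} from $Q$ onto $C$. Its squares become rectangles similar to $C$, and these are $R$-fat.
\end{proof}

\section{Conclusion and future work.}
For square plots, the best envy-free guarantee lies between $1/(6n-8)$ and the upper bound $1/(2n)$ of \cite{Square}. Forbidding envy thus costs at most a constant factor. Two questions remain.
\begin{itemize}
\item What is the right constant? In particular, can an envy-free allocation always reach $1/(4n-4)$?
\item Is there an analogue of Lemma~\ref{lem:squares}, linear in $n$, for cubes in dimension $d\geq3$?
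\end{itemize}

\appendix
\section{Proof of the one-dimensional theorem}
This is the standard argument through doubly stochastic matrices, which goes back to Gale \cite{Gale}.

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Fix $0<\epsilon<p$. Let $P(t)$ be the matrix obtained from the entries
\[
\max\big(0,\ u_{ik}(t)-\max_l u_{il}(t)+\epsilon\big)
\]
by scaling each row to have sum $1$. It is continuous in $t$, and its $k$-th column vanishes when $t_k=0$. Put $g_k(t)=\max(0,\,1-\sum_i P_{ik}(t))$ and $\gamma(t)=\sum_k g_k(t)$. By Brouwer's theorem, the map $t\mapsto(t+g(t))/(1+\gamma(t))$ of $\Delta$ to itself has a fixed point $t$. There $g_k=\gamma t_k$ for all $k$.

No $t_k$ is zero, since that would give $g_k=1$. So if $\gamma>0$, every column of $P(t)$ has sum below $1$. This is impossible, as the entries add up to $n$. Hence $\gamma=0$, every column sum is at least $1$, and $P(t)$ is doubly stochastic.

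By the Birkhoff--von Neumann theorem, $P(t)$ is a convex combination of permutation matrices. So some permutation $\pi$ has $P_{i\pi(i)}(t)>0$ for all $i$, that is, $u_{i\pi(i)}(t)>\max_l u_{il}(t)-\epsilon$. Let $\epsilon\to0$ along a sequence on which $\pi$ is constant and $t$ converges.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Distance} E.~Elkind, E.~Segal-Halevi and W.~Suksompong (2021). Keep your distance: land division with separation. arXiv:2105.06669.
\bibitem{Gale} D.~Gale (1984). Equilibrium in a discrete exchange economy with money. \emph{International Journal of Game Theory} 13:61--64.
\bibitem{AAAI} E.~Segal-Halevi, A.~Hassidim and Y.~Aumann (2015). Envy-free cake-cutting in two dimensions. \emph{Proceedings of AAAI-15}, 1021--1028.
\bibitem{Square} E.~Segal-Halevi, S.~Nitzan, A.~Hassidim and Y.~Aumann (2017). Fair and square: cake-cutting in two dimensions. \emph{Journal of Mathematical Economics} 70:1--28. arXiv:1510.03170; earlier version arXiv:1409.4511.
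\bibitem{Land} E.~Segal-Halevi, S.~Nitzan, A.~Hassidim and Y.~Aumann (2020). Envy-free division of land. \emph{Mathematics of Operations Research} 45:896--922. arXiv:1609.03938.
\bibitem{Stromquist} W.~Stromquist (1980). How to cut a cake fairly. \emph{American Mathematical Monthly} 87:640--644.
\bibitem{Su} F.~E.~Su (1999). Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly} 106:930--942.
\bibitem{Woodall} D.~R.~Woodall (1980). Dividing a cake fairly. \emph{Journal of Mathematical Analysis and Applications} 78:233--247.
\end{thebibliography}

\end{document}
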